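\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lalg}{\mathcal{L}_{\mathrm{div}}^{\leqslant}}
\newcommand{\Lan}{\mathcal{L}_{\mathcal{A}}^{\leqslant}}
\newcommand{\RCVF}{\mathrm{RCVF}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\eps}{\varepsilon}

\title[An embedding lemma for real closed valued fields]{An embedding lemma for real closed valued fields with analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cubides Kovacsics and Haskell that real closed valued fields with separated analytic structure eliminate quantifiers in the one-sorted language and are weakly o-minimal. Both statements follow from a single embedding lemma, which is proved using Weierstrass division and the uniqueness of the real closure.
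\end{abstract}

\maketitle

\section{Introduction}

The model theory of fields with analytic functions goes back to Denef and van den Dries \cite{DD}, who used Weierstrass preparation to reduce analytic quantifier elimination to its algebraic counterpart. Lipshitz \cite{L} adapted their method to algebraically closed valued fields by working with power series in two kinds of variables, one ranging over the valuation ring and the other over its maximal ideal. Cluckers and Lipshitz \cite{CLip} later axiomatized these rings of \emph{separated} power series. For real closed valued fields the basic result is the following theorem of Cubides Kovacsics and Haskell \cite{CH}, which we reprove here as Theorems \ref{thm:QE} and \ref{thm:wom}.

\begin{theorem*}
If $K$ is a real closed valued field with separated analytic $\cA$-structure, then its theory in the one-sorted language $\Lan$ eliminates quantifiers and is weakly o-minimal.
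\end{theorem*}

The proof in \cite{CH} has two separate parts. Quantifiers are eliminated by going through the procedure of \cite{L} while keeping track of signs. Weak o-minimality is then obtained by passing to the algebraic closure. This second part requires analytic quantifier elimination for algebraically closed valued fields, the description of one-variable terms by rational functions and strong units on annuli \cite[Theorem 5.5.3]{CLip}, and a $C$-minimality theorem derived from these. One could instead start from quantifier elimination relative to the leading term sort \cite[Theorem 6.3.7]{CLip}, or from Hensel minimality \cite{CHR}, and then study that sort in the manner of \cite[Appendix A]{HHP}. Such an argument still has an analytic elimination or minimality theorem as its input.

None of these results is used below. We need the definition of an analytic structure, its compatibility with substitution and with adding parameters, and the algebraic quantifier elimination of Cherlin and Dickmann \cite{CD}. All of these are also used in \cite{CH}. From them we prove that, over a real closed substructure $F$, every embedding of the ordered valued field $F(a)$ extends to an analytic embedding (Lemma \ref{lem:embedding}). Both halves of the theorem follow in a few lines.

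The proof rests on three observations. First, $F(a)$ cannot enlarge both the value group and the residue field of $F$, so one kind of variable is enough. Second, any two elements of $F(a)$ are algebraically dependent over $F$, so Weierstrass division turns the value of a series at a tuple from $F(a)$ into a linear combination of values of series in \emph{one} variable. Cancellation in this linear combination need not be estimated, because an embedding has only one extension to the real closure. Third, the argument which extends an analytic structure to the real closure of $F$ also takes care of nested terms, so there is no induction on terms.

Several of the ideas have earlier sources. The comparison of analytic and algebraic types in one variable appears in the work of van den Dries, Haskell and Macpherson \cite{DHM}. Closest in spirit to our argument are Rideau's study of analytic $1$-types \cite{R} and the extension theory of Bhardwaj and van den Dries \cite{BD}. In the o-minimal setting, embedding proofs of analytic quantifier elimination can be found in \cite{DMM,W}. The substitution $x=s+y^N$ is the usual one from Noether normalization, and plays a similar role in \cite{DD,L}. Lemma \ref{lem:algebraic} is a variant of the standard extension of analytic structures to algebraic extensions (see \cite[Theorem 4.5.11]{CLip}). What appears to be new is the use of the real closure to combine these ingredients without any analysis of functions on annuli.

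Section \ref{sec:setting} fixes the setting and contains two elementary lemmas on regular series. The embedding lemma and quantifier elimination occupy Section \ref{sec:QE}, and weak o-minimality is deduced in Section \ref{sec:wom}.

\section{The setting}\label{sec:setting}

Valuations are written multiplicatively. The valuation ring, maximal ideal and residue field of $(K,v)$ are denoted by $K^\circ$, $K^{\circ\circ}$ and $\widetilde K$. In an ordered valued field, $K^\circ$ is required to be convex. Then $\widetilde K$ is ordered, and the elements of $1+K^{\circ\circ}$ are positive and have value $1$. If $K$ is real closed, then $\widetilde K$ is real closed and $v(K^\times)$ is divisible. The language $\Lalg$ consists of the language of ordered rings and a symbol for the relation $v(x)\leqslant v(y)$. We write $\RCVF$ for the $\Lalg$-theory of real closed, non-trivially valued fields.

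\subsection{Separated analytic structure}

Let $I$ be a proper ideal of a ring $A$, and let $\cA=(A_{m,n})$ be a separated Weierstrass system over $(A,I)$ in the sense of \cite[Section 4.1]{CLip}. We recall the part of the definition that will be needed. We have $A_{0,0}=A$ and
\[
A[\xi,\rho]\subseteq A_{m,n}\subseteq A[\![\xi,\rho]\!],\qquad \xi=(\xi_1,\dots,\xi_m),\quad \rho=(\rho_1,\dots,\rho_n).
\]
The word \emph{series} always means an element of one of the rings $A_{m,n}$. Each variable is of one of two \emph{kinds}: a $\xi$-variable or a $\rho$-variable. The coefficients of a series with respect to some of its variables are again series.

An \emph{analytic $\cA$-structure} on a valued field $K$ interprets the elements of $A_{m,n}$ as $K^\circ$-valued functions on $(K^\circ)^m\times(K^{\circ\circ})^n$. It does so by compatible ring homomorphisms which send the variables to the coordinate functions and $I$ into $K^{\circ\circ}$. Tuples in this domain are called \emph{admissible}.

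Given a series $f$, reduce its coefficients modulo $I$ and set all $\rho$-variables equal to $0$. By the axioms, the result is a polynomial $\overline f\in(A/I)[\xi]$. We call $f$ \emph{small} if $\overline f=0$. A series $f=\sum_j f_jY^j$ is \emph{regular in $Y$ of degree $d$} if either
\begin{itemize}
\item $Y$ is a $\xi$-variable and $\overline f$ is monic of degree $d$ in $Y$, or
\item $Y$ is a $\rho$-variable and $f_0,\dots,f_{d-1}$ and $f_d-1$ are small.
\end{itemize}
For example, if $\eps$ is small then $(1+\eps)Y^d$ is regular in $Y$ of degree $d$, whatever the kind of $Y$. We use the following properties.

\begin{enumerate}[label=(A\arabic*)]
\item\label{div} \emph{Weierstrass division.} If $G$ is regular in $Y$ of degree $d$, every series can be written as $QG+\sum_{j<d}r_jY^j$, where $Q$ and the $r_j$ are series and the $r_j$ do not involve $Y$.
\item\label{noeth} \emph{Noetherian property.} Every series is a finite sum $\sum a_{\mu\nu}\xi^\mu\rho^\nu(1+\eps_{\mu\nu})$, where the $a_{\mu\nu}$ are its corresponding coefficients and the $\eps_{\mu\nu}$ are small series. In particular, small series take their values in $K^{\circ\circ}$.
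\item\label{subst} \emph{Substitution.} Substituting polynomials over $A$ for the variables of a series, with small polynomials for the $\rho$-variables, gives a series. This operation commutes with evaluation. In particular, variables may be renamed and dummy variables added.
\end{enumerate}
The first two are part of the definition of a Weierstrass system. The third is a special case of \cite[Remark 4.5.2 and Proposition 4.5.3]{CLip}.

The language $\Lan$ is obtained from $\Lalg$ by adding the field inverse, with $0^{-1}=0$, and a function symbol for each series, which is given the value $0$ at tuples that are not admissible. We let $\RCVF_\cA$ be the $\Lan$-theory of real closed, non-trivially valued fields with analytic $\cA$-structure. A \emph{substructure} is always an $\Lan$-substructure, that is, a subfield closed under all series. Parameters from a substructure can be absorbed into $\cA$ as follows.

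\begin{theorem}[{\cite[Definition 4.5.6 and Theorem 4.5.7]{CLip}}]\label{thm:param}
Let $F$ be a substructure of $L\models\RCVF_\cA$. For a series $f=\sum_\mu f_\mu(Z)X^\mu$, where $Z$ and $X$ are tuples of variables, and an admissible tuple $p$ from $F$, put $f_p=\sum_\mu f_\mu(p)X^\mu\in F^\circ[\![X]\!]$. The $f_p$ form a separated Weierstrass system $\cA(F)$ over $(F^\circ,F^{\circ\circ})$, and $L$ has an analytic $\cA(F)$-structure in which $f_p$ is interpreted as $x\mapsto f(p,x)$.
\end{theorem}

Note that the system $\cA(F)$ depends only on the structure $F$, and not on $L$.

\subsection{Regular series}

Every divisor that we use will come from the next lemma.

\begin{lemma}\label{lem:regular}
Let $M_1,\dots,M_n$ be series which are regular in $Y$, of pairwise distinct degrees. Let $c_1,\dots,c_n$ be elements of a valued field $E$, not all zero. There is an index $k$, with $v(c_k)$ maximal, for which the following hold.
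\begin{enumerate}
\item For $i\neq k$ let $Z_i$ be a new $\rho$-variable if $v(c_i)<v(c_k)$, and a new $\xi$-variable otherwise. Then $M_k+\sum_{i\neq k}Z_iM_i$ is regular in $Y$, and $(c_i/c_k)_{i\neq k}$ is admissible for the $Z_i$.
\item If $(A,I)=(E^\circ,E^{\circ\circ})$, then $\sum_i(c_i/c_k)M_i$ is regular in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_i$ be the degree of $M_i$. If $Y$ is a $\xi$-variable, choose $k$ with $d_k$ largest among the indices where $v(c_i)$ is maximal. Then $\overline{Z_iM_i}$ is zero for $d_i>d_k$, and has degree less than $d_k$ in $Y$ for $d_i<d_k$.

If $Y$ is a $\rho$-variable, choose $k$ with $d_k$ smallest among those indices. For $i\neq k$ the coefficients of $1,Y,\dots,Y^{d_k}$ in $Z_iM_i$ are then small: if $d_i<d_k$ because $Z_i$ is small, and if $d_i>d_k$ by the regularity of $M_i$.

In both cases the sum in (1) is regular of degree $d_k$. For (2), read $c_i/c_k$ in place of $Z_i$.
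\end{proof}

We also need Weierstrass preparation in one variable, in the following form.

\begin{lemma}\label{lem:prep}
Suppose that $(A,I)=(F^\circ,F^{\circ\circ})$ for a valued field $F$. Every series $g$ in a single variable $Y$, of either kind, can be written as $g=P\cdot(1+\eps)$ with $P\in F^\circ[Y]$ and $\eps$ a small series in $Y$.
\end{lemma}

\begin{proof}
We may assume $g\neq0$. By \ref{noeth} and Lemma \ref{lem:regular}(2), $g=cG$ with $c\in F^\circ$ and $G$ regular in $Y$, say of degree $d$. Division gives $QG=Y^d-r$, where $r\in F^\circ[Y]$ has degree less than $d$. Reduce this equation modulo $F^{\circ\circ}$. If $Y$ is a $\xi$-variable, compare degrees and leading coefficients. If $Y$ is a $\rho$-variable, compare the coefficients of $Y^d$. Either way we find $\overline Q=1$. Thus $Q$ is regular of degree $0$, and dividing $1$ by $Q$ produces an inverse $1+\eps$ with $\eps$ small. Take $P=c(Y^d-r)$.
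\end{proof}

\section{Quantifier elimination}\label{sec:QE}

The algebraic input is the theorem of Cherlin and Dickmann.

\begin{theorem}[{\cite[Section 2]{CD}}]\label{thm:CD}
$\RCVF$ eliminates quantifiers in $\Lalg$.
\end{theorem}

Throughout this section $L$ and $L'$ are models of $\RCVF_\cA$, and \emph{embedding} means $\Lalg$-embedding unless another language is named. For a subring $R\subseteq L$, let $R^\rc$ be the real closure of its fraction field inside $L$. By Theorem \ref{thm:CD}, every embedding of a subring of $L$ into $L'$ is $\Lalg$-elementary. Each element of $R^\rc$ is definable over $R$, by its position among the roots of a polynomial. Therefore:
\begin{equation}\label{eq:rc}
\text{an embedding $R\to L'$ extends uniquely to any ring between $R$ and $R^\rc$.}
\end{equation}

\begin{definition}
Let $E\subseteq H$ be subfields of $L$. An embedding $\tau\colon H\to L'$ is \emph{analytic on $E$} if
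\[
f(e)\in H\quad\text{and}\quad\tau(f(e))=f(\tau e)
\]
for every series $f$ and every admissible tuple $e$ from $E$.
\end{definition}

A tuple $e$ is admissible exactly when $\tau e$ is. Hence $\tau$ is analytic on $H$ if and only if $H$ is a substructure and $\tau$ is an $\Lan$-embedding.

\begin{theorem}\label{thm:QE}
$\RCVF_\cA$ eliminates quantifiers in $\Lan$.
\end{theorem}

\begin{proof}
We deduce this from Lemmas \ref{lem:algebraic} and \ref{lem:embedding} below. Let $F$ be a common substructure of $L$ and $L'$, and let $a\in L$ satisfy a quantifier-free formula $\varphi(x)$ with parameters in $F$. By the usual test, it is enough to find a solution of $\varphi$ in $L'$. We may assume that $L'$ is $|L|^+$-saturated.

By \eqref{eq:rc}, the inclusion $F\to L'$ extends to $F^\rc$. By Lemma \ref{lem:algebraic}, with $E=F$ and all $\eps_j=0$, the extension is analytic on $F^\rc$. So we may assume that $F$ is real closed. Theorem \ref{thm:CD} and saturation give an embedding $\tau\colon F(a)\to L'$ over $F$. By Lemma \ref{lem:embedding} it extends to an $\Lan$-embedding, so $\tau a$ satisfies $\varphi$.
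\end{proof}

\begin{lemma}\label{lem:algebraic}
Let $\tau\colon H\to L'$ be an embedding which is analytic on a subfield $E\subseteq H$. Suppose that every $y\in H$ satisfies an equation
\begin{equation}\label{eq:root}
\sum_{j=0}^n c_j\,(1+\eps_j(w))\,y^j=0,
\end{equation}
where the $c_j\in E$ are not all zero, the $\eps_j$ are small series, and $w$ is an admissible tuple from $E$. Then $\tau$ is analytic on $H$.
\end{lemma}

\begin{proof}
We show that $f(u)\in H$ and $\tau(f(u))=f(\tau u)$, for all series $f$ and admissible tuples $u$ from $H$, by induction on the number of entries of $u$ outside $E$. If there are none, this is the hypothesis. Otherwise, up to the order of the entries, $u=(u',y)$ with $y\notin E$. Let $Y$ be the variable of $f$ corresponding to $y$.

Choose an equation \eqref{eq:root} for $y$, and write the $\eps_j$ in variables $W$ which do not occur in $f$. Lemma \ref{lem:regular}(1), applied to the series $(1+\eps_j(W))Y^j$ and the elements $c_j$, gives a series $G(Z,W,Y)$ regular in $Y$ and an admissible tuple $z$ from $E$ such that $G(z,w,y)=0$. Since $G$ is a polynomial in $Y$ and $\tau$ is analytic on $E$, we also have $G(\tau z,\tau w,\tau y)=0$. Dividing $f$ by $G$ and evaluating in $L$ and in $L'$, we obtain series $r_j$ with
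\[
f(u)=\sum_{j<d} r_j(z,w,u')\,y^j,\qquad f(\tau u)=\sum_{j<d} r_j(\tau z,\tau w,\tau u')\,(\tau y)^j.
\]
The induction hypothesis applies to the tuple $(z,w,u')$, and the claim follows.
\end{proof}

\begin{lemma}[Embedding Lemma]\label{lem:embedding}
Let $F$ be a real closed common substructure of $L$ and $L'$, and let $a\in L$. Every embedding $\tau\colon F(a)\to L'$ over $F$ extends to an $\Lan$-embedding of a substructure of $L$ into $L'$.
\end{lemma}

\begin{proof}
Put $E=F(a)$. We may assume that $a\notin F$, so that $E$ has transcendence degree $1$ over $F$. By Theorem \ref{thm:param}, applied to $L$ and to $L'$, we may replace $\cA$ by $\cA(F)$. Thus $(A,I)=(F^\circ,F^{\circ\circ})$, and $F$ is still a common substructure.

\medskip\noindent
\textbf{Step 1: One kind of variable suffices.}
We have $v(E^\times)=v(F^\times)$ or $\widetilde E=\widetilde F$. This is a case of Abhyankar's inequality, and we recall the argument. Suppose that $x\in E^\circ$ has residue outside $\widetilde F$ and that $y\in E^\times$ has value outside $v(F^\times)$. As $\widetilde F$ is real closed and $\widetilde E$ is ordered, the residue of $x$ is transcendental over $\widetilde F$. So $v(P(x))\in v(F^\times)$ for all non-zero $P\in F[X]$. As $v(F^\times)$ is divisible, the non-zero terms of a sum $\sum_jP_j(x)y^j$ with $P_j\in F[X]$ have distinct values. Hence $x$ and $y$ are algebraically independent over $F$, which is impossible.

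We now define a set $D$ and call the variables of one kind \emph{active}.
\begin{itemize}
\item If $v(E^\times)=v(F^\times)$, let $D=E^\circ$ and let the $\xi$-variables be active. Every element of $E^{\circ\circ}$ has the form $cb$ with $c\in F^{\circ\circ}$ and $b\in D$.
\item Otherwise, let $D=E^{\circ\circ}$ and let the $\rho$-variables be active. Every element of $E^\circ$ has the form $c+b$ with $c\in F^\circ$ and $b\in D$.
\end{itemize}
In both cases $D\not\subseteq F$, because $E^\circ\not\subseteq F$. Let $f$ be a series and $e$ an admissible tuple from $E$. For each inactive variable substitute the appropriate $cX$ or $c+X$, where $X$ is a new active variable. By \ref{subst} this gives a series $h$ in active variables and a tuple $b$ from $D$ such that $f(e)=h(b)$ and $f(\tau e)=h(\tau b)$.

\medskip\noindent
\textbf{Step 2: Reduction to one variable.}
\emph{Suppose we are given finitely many pairs $(f,e)$, each consisting of a series and an admissible tuple from $E$. Then there is a single $t\in D\setminus F$ such that for each pair we have}
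\begin{equation}\label{eq:one}
f(e)=\sum_j c_j\,g_j(t),\qquad f(\tau e)=\sum_j\tau(c_j)\,g_j(\tau t),
\end{equation}
\emph{for finitely many $c_j\in E$ and series $g_j$ in one active variable.}

Using Step 1 and adding dummy variables, we may assume that all variables are active and that all pairs have the same tuple $e\in D^k$, with $k\geqslant1$. We argue by induction on $k$. Let $k=1$. If $e\notin F$, take $t=e$. If $e\in F$, then $f(e)=f(\tau e)\in F$ and any $t\in D\setminus F$ will do.

Let $k\geqslant 2$ and write $e=(e',x,y)$. There is a non-trivial relation $\sum_{0\leqslant i,j<N}a_{ij}x^iy^j=0$ with $a_{ij}\in F$. Put $s=x-y^N\in D$. For active variables $S$ and $Y$, the polynomials $(S+Y^N)^iY^j$ are regular in $Y$, and their degrees $Ni+j$ are pairwise distinct. By Lemma \ref{lem:regular}(2), there is $c\in F^\times$ such that
\[
G(S,Y)=c\sum_{0\leqslant i,j<N}a_{ij}(S+Y^N)^iY^j
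\]
is a series regular in $Y$. It is a polynomial over $F$ which vanishes at $(s,y)$, and hence at $(\tau s,\tau y)$. For each of the given $f$, divide $f(X',S+Y^N,Y)$ by $G$ and evaluate. This gives series $r_j$ with
\[
f(e)=\sum_{j<d}r_j(e',s)\,y^j,\qquad f(\tau e)=\sum_{j<d}r_j(\tau e',\tau s)\,(\tau y)^j.
\]
Now apply the induction hypothesis to all the $r_j$ and the tuple $(e',s)\in D^{k-1}$.

\medskip\noindent
\textbf{Step 3: The embedding attached to $t$.}
For $t\in D\setminus F$, let $R_t$ be the ring of all $g(t)$, where $g$ is a series in one active variable. Write $g=P\cdot(1+\eps)$ as in Lemma \ref{lem:prep}. Then $g(t)$ has the same sign and value as $P(t)$, while $g(\tau t)$ has the same sign and value as $P(\tau t)=\tau(P(t))$. In particular, $g(t)=0$ if and only if $g(\tau t)=0$. It follows that $g(t)\mapsto g(\tau t)$ is a well-defined embedding of $R_t$. By \eqref{eq:rc} it extends to an embedding $\tau_t\colon R_t^\rc\to L'$.

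The ring $R_t$ contains $F^\circ[t]$, on which $\tau_t$ and $\tau$ agree. Since $t$ is transcendental over $F$, the field $E$ is algebraic over $F(t)$. Hence $E\subseteq R_t^\rc$, and $\tau_t$ agrees with $\tau$ on $E$ by the uniqueness in \eqref{eq:rc}. Applying $\tau_t$ to \eqref{eq:one}, we conclude that for any finitely many pairs $(f,e)$ there is $t\in D\setminus F$ such that all of them satisfy
\begin{equation}\label{eq:local}
f(e)\in R_t^\rc\quad\text{and}\quad\tau_t(f(e))=f(\tau e).
\end{equation}

\medskip\noindent
\textbf{Step 4: Conclusion.}
Let $B$ be the set of all $f(e)$, where $f$ is a series and $e$ is an admissible tuple from $E$. This is a subring of $L$ containing $E^\circ$. By \eqref{eq:local}, on any finitely many pairs $(f,e)$ the rule $f(e)\mapsto f(\tau e)$ agrees with some embedding $\tau_t$. So this rule is a well-defined embedding of $B$. Extend it to $H=B^\rc$ by \eqref{eq:rc}. The resulting embedding extends $\tau$ and is analytic on $E$.

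Let $y\in H$. Then $y$ is algebraic over the field generated by finitely many elements of $B$, so $y\in R_t^\rc$ for some $t$, again by \eqref{eq:local}. Thus $\sum_jg_j(t)y^j=0$ for some $g_j(t)\in R_t$, not all zero. By Lemma \ref{lem:prep}, $g_j(t)=P_j(t)(1+\eps_j(t))$ with $P_j(t)\in E$ and $\eps_j$ small. This is an equation of the form \eqref{eq:root}. By Lemma \ref{lem:algebraic}, our embedding is analytic on $H$.
\end{proof}

\section{Weak o-minimality}\label{sec:wom}

Recall that a theory is \emph{weakly o-minimal} if, in each of its models, every subset of the line which is definable with parameters is a finite union of convex sets. For $\RCVF$ this property is due to Dickmann \cite{Di}; the short argument is included in the proof below.

\begin{theorem}\label{thm:wom}
Let $L\models\RCVF_\cA$. Every $\Lan$-definable subset of $L$ is defined by a quantifier-free $\Lalg$-formula with parameters in $L$. Consequently, $\RCVF_\cA$ is weakly o-minimal.
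\end{theorem}

\begin{proof}
By Theorem \ref{thm:QE}, the set is defined by a quantifier-free $\Lan$-formula $\varphi(x)$ over $L$. Suppose that $a$ and $a'$, in an elementary extension $L^*$ of $L$, satisfy the same quantifier-free $\Lalg$-formulas over $L$. Then $a\mapsto a'$ defines an embedding $L(a)\to L^*$ over $L$. By Lemma \ref{lem:embedding} with $F=L$, it extends to an $\Lan$-embedding, so $\varphi(a)$ holds if and only if $\varphi(a')$ does. By compactness, $\varphi$ is equivalent to a quantifier-free $\Lalg$-formula over $L$.

Finite unions of convex sets are closed under boolean operations, so it remains to consider atomic formulas. For $P\in L[X]$, the conditions $P(x)=0$ and $P(x)\geqslant0$ define finite unions of points and intervals. Consider $v(P(x))\leqslant v(Q(x))$, where $Q\in L[X]$ may be assumed non-zero. After removing finitely many points, $L$ splits into finitely many intervals on each of which $P/Q$ is defined and monotone. On such an interval the condition says that $P(x)/Q(x)$ lies in the convex set $L^\circ$, so it defines a convex set.
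\end{proof}

Theorems \ref{thm:QE} and \ref{thm:wom} apply to every completion of $\RCVF_\cA$, and this gives the theorem of the introduction. As in \cite{CH}, we have assumed the valuation to be non-trivial. If it is trivial, then \ref{noeth} shows that every series is a polynomial function on its admissible tuples, and the statement reduces to Tarski's theorem.

\begin{remark}
The proof depends on the uniqueness in \eqref{eq:rc}, which fails for algebraic closures. It therefore does not reprove the $C$-minimality theorem of \cite{CH} for algebraically closed valued fields. The separate quantifier elimination result of \cite{CH} in the overconvergent language is not treated here either. Weak o-minimality of the overconvergent structures follows from Theorem \ref{thm:wom} as in \cite[Section 5]{CH}.
\end{remark}

\end{document}
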